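\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}

\title{The Range of Scales for Hodge Theory on Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartholdi, Schick, Smale and Smale proved that their Hodge theory at scale $\alpha$ holds on a compact Riemannian manifold, and computes de Rham cohomology, if $\alpha$ is smaller than both the convexity radius and a curvature bound. We remove the curvature bound and include the endpoint. On surfaces we reach half the injectivity radius. Both results follow from a necessary and sufficient condition for Hodge theory, valid at every scale.

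The bound is optimal: on a round sphere of dimension at least two, the Hodge decomposition fails at every scale strictly between the convexity radius and the diameter. An appendix shows that the result for surfaces does not extend to high dimensions.
\end{abstract}

\section{Introduction}

Hodge theory represents cohomology classes by harmonic forms. Bartholdi, Schick, Smale and Smale \cite{BSSS} gave a version of it which needs only a compact metric space $X$, a Borel probability measure $\mu$ of full support, and a scale $\alpha>0$. The \emph{witness set} of $x\in X^k$ is
\[
w(x)=\{p\in X: d(p,x_i)\le\alpha\text{ for all }i\},
\]
and $U^k$ is the set of tuples with $w(x)\ne\emptyset$. An $\ell$-form is an alternating $L^2$-function on $U^{\ell+1}$. The coboundary
\[
\delta f(x_0,\dots,x_{\ell+1})=\sum_i(-1)^if(x_0,\dots,\hat x_i,\dots,x_{\ell+1})
\]
defines cohomology spaces $H^\ell_{L^2}(X)$ and Laplacians $\Delta_\ell=\delta^*\delta+\delta\delta^*$. One says that \emph{Hodge theory holds at scale $\alpha$} if, for every $\ell$, the $\ell$-forms are the orthogonal sum of closed subspaces $\im\delta\oplus\im\delta^*\oplus\ker\Delta_\ell$. Equivalently, $\delta$ has closed range in every degree. In that case $\ker\Delta_\ell\cong H^\ell_{L^2}(X)$ \cite[Lemma 1]{BSSS}.

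Let $M$ be a closed connected Riemannian manifold, with its normalized volume unless stated otherwise. Write $\rho(M)$ for its strong convexity radius, and let $k>0$ bound its sectional curvature from above. The main theorem of \cite{BSSS} says that Hodge theory holds, and computes de Rham cohomology, for
\[
\alpha<\min\{\rho(M),\ \pi/(2\sqrt k)\}.
\]
(This is the range proved in their Section 9; it is misprinted in their introduction.) They also construct artificial metric spaces on which the range of $\delta$ is not closed. This leaves the following.

\begin{problem}
At which scales does Hodge theory hold, and what does it compute there?
\end{problem}

Our first answer involves no curvature. It uses a natural comparison map $\Theta\colon H^\ell_{L^2}(X)\to H^\ell(X;\R)$, defined in Section 2.

\begin{theorem}\label{main}
Suppose that $0<\alpha\le\rho(M)$, or that $\dim M=2$ and $0<\alpha\le\frac12\inj(M)$. Then Hodge theory holds at scale $\alpha$ and $\Theta$ is an isomorphism. Thus, for all $\ell$,
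\[
\ker\Delta_\ell\cong H^\ell_{L^2}(M)\cong H^\ell_{dR}(M).
\]
If $\alpha<\rho(M)$, the same is true for every Borel probability measure of full support.
\end{theorem}

Both enlargements of the range can be by an arbitrarily large factor; see Remark \ref{gain}.

The theorem comes from a criterion for arbitrary scales. Let $\mathcal K(X)$ be the compact space of nonempty closed subsets of $X$, with the Hausdorff metric. Call $W\in\mathcal K(X)$ an \emph{essential witness set} if, for some $k\ge1$, every neighborhood of $W$ contains $w(x)$ for a set of $x\in U^k$ of positive measure. Let $N(W)$ be the simplicial complex of finite subsets of $X$ that lie in an open $\alpha$-ball centered in $W$. In particular, $N(X)$ is the open \v Cech complex of $X$. We consider the hypothesis
\begin{equation}\tag{Z}
\mu\{y\in X: d(y,Y)=\alpha\}=0\quad\text{for every }Y\in\mathcal K(X).
\end{equation}
It holds on $M$ at every scale.

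\begin{theorem}\label{criterion}
Suppose that $X$ has no isolated points and satisfies \textup{(Z)}. The following are equivalent.
\begin{enumerate}
\item[(a)] Hodge theory holds at scale $\alpha$.
\item[(b)] $H^\ell_{L^2}(X)$ is finite dimensional for every $\ell$.
\item[(c)] $N(W)$ is acyclic over $\R$ for every essential witness set $W$.
\end{enumerate}
These conditions imply $H^\ell_{L^2}(X)\cong H^\ell(N(X);\R)$ for all $\ell$. Condition \textup{(c)} implies \textup{(a)}, \textup{(b)} and this isomorphism even without the two assumptions on $X$.
\end{theorem}

Thus on a manifold the Hodge decomposition by itself answers the Cohomology Identification Problem of \cite{BSSS}, in its version with open balls. One might hope that (c) holds on a manifold at all scales. It does not, and on spheres Theorem \ref{main} already gives the whole nontrivial range.

\begin{theorem}\label{sphere}
On the unit sphere $S^n$, $n\ge2$, Hodge theory holds at scale $\alpha$ if and only if $\alpha\le\pi/2$ or $\alpha\ge\pi$.
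\end{theorem}

One might also hope for the bound $\frac12\inj(M)$ in all dimensions. Theorem \ref{injthm}, in the appendix, shows that Theorem \ref{main} becomes false with this bound in every dimension $n\ge9$.

Several papers treat these complexes at small scales. Pansu \cite{Pansu} introduced a similar $L^2$-complex earlier. N.~Smale and S.~Smale \cite{SS} compared the theory with classical Hodge theory, and N.~Smale \cite{NS} extended it to spaces with curvature bounded above. Genton \cite{Genton} also recovered de Rham cohomology from a scaled complex. Hinz and Kommer \cite{HK} did so for unbounded kernels, using a variant of the local cone condition $(*)$ of \cite{BSSS}. For Vietoris--Rips complexes, M\'emoli and Wang \cite{MW} recover the homotopy type of $M$ up to a critical scale which is at least $\rho(M)$. Their result is topological and does not concern closed range.

We do not use the condition $(*)$. The complexes $N(W)$ play the role of links, and the idea of studying a Laplacian through links goes back to Garland \cite{Garland}. Further borrowed ideas are credited where they occur.

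\section{Witness sets}

Throughout, $X$, $\mu$ and $\alpha$ are as above, $B(y,r)$ is an open ball, and homology has real coefficients. Acyclic means nonempty with zero reduced homology.

We use the classical nerve theorem (compare \cite[VII.4]{Brown}). If the nonempty finite intersections of an open cover of a metric space are acyclic, then the map to the nerve given by a subordinate partition of unity is an isomorphism on homology. Likewise, a complex covered by subcomplexes with acyclic nonempty finite intersections has the homology of the nerve.

Put $w^\circ(x)=\bigcap_iB(x_i,\alpha)$. For $Y\in\mathcal K(X)$ put
\[
r_Y(x)=\min_{p\in Y}\max_i d(p,x_i),\qquad U^k(Y)=\{x\in X^k: r_Y(x)\le\alpha\}.
\]
The function $r_Y(x)$ is continuous in $(Y,x)$. The simplices of $N(Y)$ are the finite sets with $r_Y<\alpha$, so $N(Y)$ is the nerve of the cover of $Y$ by the sets $Y\cap B(y,\alpha)$, $y\in X$. Let $H^\ell_{L^2}(Y)$ be the cohomology of the alternating $L^2$-functions on the sets $U^k(Y)$.

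By compactness, $Y\cap w(x)$ is upper semicontinuous in $(Y,x)$, hence Borel. Let $\mathcal W_k\subset\mathcal K(X)$ be the support of the image under $w$ of the product measure on $U^k$. It is compact and contains $w(x)$ for almost every $x\in U^k$. The essential witness sets are the members of $\bigcup_k\mathcal W_k$.

Call $x$ \emph{$Y$-regular} if $Y\cap w(x)$ is the closure of $Y\cap w^\circ(x)$. This implies $r_Y(x)\neq\alpha$.

\begin{lemma}\label{regular}
Riemannian volume on $M$ satisfies \textup{(Z)} for every $\alpha>0$. Whenever \textup{(Z)} holds:
\begin{enumerate}
\item[(i)] for each $Y$ and $k$, almost every $x\in X^k$ is $Y$-regular;
\item[(ii)] if $W\in\mathcal W_k$, then $W\cap w(x)\in\mathcal W_{k+j}$ for almost every $x\in U^j(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $M$ the Lipschitz function $d(\cdot,Y)$ has zero differential at almost every point of a level set. But at each point outside $Y$ it decreases at unit rate along a shortest geodesic to $Y$. This proves (Z).

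(i) A tuple $x$ is irregular exactly when, for some rational $r>0$ and some $y$ in a countable dense set, $Y\cap w(x)$ meets $\overline{B(y,r)}$ while $Y\cap w^\circ(x)$ misses $B(y,2r)$. So the irregular tuples form a countable union of closed sets. For $k=1$ these conditions force $d(x,Y\cap\overline{B(y,r)})=\alpha$, and (Z) applies. Next, if $x'$ is $Y$-regular and $x_k$ is $(Y\cap w(x'))$-regular, then $(x',x_k)$ is $Y$-regular; the second condition is vacuous if $Y\cap w(x')$ is empty. Induction and Fubini's theorem finish the proof.

(ii) Let $x\in U^j(W)$ be $W$-regular. Then $W'\cap w(x')\to W\cap w(x)$ as $(W',x')\to(W,x)$. Indeed, upper semicontinuity always holds, and the strict inequalities defining the dense subset $W\cap w^\circ(x)$ persist. The pairs $(t,x')$ with $w(t)$ near $W$ and $x'$ near $x$ have positive measure, and $w(t,x')=w(t)\cap w(x')$.
\end{proof}

An $L^2$-function cannot be evaluated at points, so we thicken the vertices. Let $\mathcal B=X\times(0,\infty)$. A point $p$ \emph{witnesses} $v=(y,r)\in\mathcal B$ if $d(p,y)+r<\alpha$. Let $L(Y)$ be the complex of finite subsets of $\mathcal B$ with a common witness in $Y$.

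\begin{lemma}\label{thick}
The map $L(Y)\to N(Y)$, $(y,r)\mapsto y$, is an isomorphism on homology.
\end{lemma}

\begin{proof}
A finite subcomplex of $N(Y)$ lifts by $y\mapsto(y,\epsilon)$ for all small $\epsilon$. On a finite subcomplex of $L(Y)$, the map $(y,r)\mapsto(y,\epsilon)$ is contiguous to the inclusion for all small $\epsilon$. The first fact gives surjectivity, and the two together give injectivity.
\end{proof}

For $v=(y,r)$ let $\varphi_v=1_{B(y,r)}/\mu(B(y,r))$. The formula
\[
Sf(v_0,\dots,v_\ell)=\int f(x_0,\dots,x_\ell)\prod_i\varphi_{v_i}(x_i)\,d\mu(x_i)
\]
defines a cochain map, and hence $S\colon H^\ell_{L^2}(Y)\to H^\ell(L(Y))$. The comparison map is
\[
\Theta\colon H^\ell_{L^2}(X)\xrightarrow{S}H^\ell(L(X))\cong H^\ell(N(X))\longrightarrow H^\ell(X).
\]
The last arrow is induced by any partition of unity subordinate to the open $\alpha$-balls.

\section{Finite dimensional cohomology}

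In this section we deform the identity of the $L^2$-complex, by a bounded homotopy, to a map of finite rank. We work with a general $Y$ and one degree at a time, because the next section requires it.

\begin{proposition}\label{smooth}
Let $Y\in\mathcal K(X)$, let $m\ge0$, and let $\mathcal C\subset\mathcal K(Y)$ be compact. Suppose that $Y\cap w(x)\in\mathcal C$ for almost every $x\in U^k(Y)$, $1\le k\le m+2$, and that
\[
\tilde H_i(N(W))=0\quad\text{for all }W\in\mathcal C\text{ and }i<m.
\]
Then $H^m_{L^2}(Y)$ is finite dimensional and $S$ is injective on it. If in addition \textup{(Z)} holds, or the vanishing also holds for $i=m$, then every class in $H^m(L(Y))$ is $[Sg]$ for a bounded cocycle $g$.
\end{proposition}

\begin{proof}
\emph{Step 1: mixed complexes.} Write $L=L(Y)$. Let $J$ be a finite set, and let $\bW=(W_I)_{I\subset J}$ be a family of closed sets, decreasing in $I$, with $W_\emptyset=Y$. Define a complex $\Phi(\bW)\supset L$ on $J\sqcup\mathcal B$ as follows. A finite set $I\cup s$, with $I\subset J$ and $s\subset\mathcal B$, is a simplex if some point of $W_I$ witnesses every element of $s$. For $x\in X^J$ put $\bW(x)=(Y\cap w(x_I))_I$ and $\Phi(x)=\Phi(\bW(x))$.

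Filter the relative chain complex of $(\Phi(\bW),L)$ by $|I|$. The associated graded complex has one summand for each $I\ne\emptyset$ with $W_I\ne\emptyset$, namely the augmented chain complex of the nonempty complex $L(W_I)$, shifted by $|I|$. By Lemma \ref{thick},
\begin{equation}\label{rel}
H_j(\Phi(\bW),L)=0\quad\text{if }\tilde H_{j-|I|}(N(W_I))=0\text{ for all such }I\text{ with }|I|\le j.
\end{equation}

\emph{Step 2: a homotopy with finitely many terms.} Let $\mathcal P_j$ be the compact space of families $\bW$ with $J=\{0,\dots,j\}$ and $W_I\in\mathcal C$ for $I\ne\emptyset$. For a fixed $\sigma$, the condition $\sigma\in\Phi(\bW)$ defines an open subset of $\mathcal P_j$. Call a finite sum $\sum a_\sigma(\bW)\sigma$ \emph{admissible} if each $a_\sigma$ is continuous and has compact support in that open set. An admissible chain $h$ on $\mathcal P_{j-1}$ gives an admissible chain $d^ih$ on $\mathcal P_j$: restrict $\bW$ to the subsets omitting $i$, and relabel in increasing order.

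We construct admissible $(j+1)$-chains $h_j$ on $\mathcal P_j$, for $0\le j\le m$, such that
\begin{equation}\label{homotopy}
R_j:=[0,\dots,j]-\partial h_j-\sum_i(-1)^id^ih_{j-1}
\end{equation}
takes values in $C_j(L)$. Here $h_{-1}=0$.

Suppose the earlier chains are given, and put $z=[0,\dots,j]-\sum_i(-1)^id^ih_{j-1}$. This chain is admissible. It is a relative cycle, since for $j\ge1$ the double faces cancel and $\partial z=\sum_i(-1)^id^iR_{j-1}$.

Fix $\bW^0\in\mathcal P_j$. By the support condition, for $\bW$ near $\bW^0$ the chain $z(\bW)$ lies in a fixed finite dimensional space $E$ of relative cycles of $(\Phi(\bW^0),L)$. By \eqref{rel} there is a linear map $\lambda\colon E\to C_{j+1}(\Phi(\bW^0))$ with $\zeta-\partial\lambda\zeta\in C_j(L)$ for $\zeta\in E$. The finitely many simplices used by $\lambda$ remain in $\Phi(\bW)$ for $\bW$ near $\bW^0$. Patching the local solutions $\lambda z(\bW)$ with a finite partition of unity on $\mathcal P_j$ gives $h_j$. Note that for $j\ge1$
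\begin{equation}\label{chain}
\partial R_j=\sum_i(-1)^id^iR_{j-1}.
\end{equation}

\emph{Step 3: bounded operators.} Evaluate a form $f$ on a simplex $I\cup s$ of $\Phi(x)$ by inserting the points $x_I$ and integrating the other variables against the densities $\varphi_v$, $v\in s$. For almost every $x$ this is defined and compatible with $\delta$. For a fixed simplex it is bounded from $L^2$ to $L^2$, on the set of $x$ for which the simplex is present, because the $\varphi_v$ are bounded and $\mu$ is finite.

For almost every $x\in U^{j+1}(Y)$ we have $\bW(x)\in\mathcal P_j$. For a $(j+1)$-form $f$ and a $j$-cochain $\phi$ on $L$ put
\[
Hf(x)=f\bigl(h_j(\bW(x))\bigr),\qquad R^*\phi(x)=\phi\bigl(R_j(\bW(x))\bigr).
\]
These are finite sums with bounded Borel coefficients. So $H$ is bounded, and the range of $R^*$ is a finite dimensional space of bounded functions. Antisymmetrization commutes with $\delta$. Hence \eqref{homotopy} gives, for an $m$-form $f$,
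\[
f=\Alt R^*Sf+\Alt H\delta f+\delta\Alt Hf,
\]
where the last term is absent if $m=0$. Every cocycle is therefore cohomologous to one in a fixed finite dimensional space. If also $Sf=\delta\psi$, then $R^*Sf=\delta R^*\psi$ by \eqref{chain}, so $f$ is exact. This proves the first assertion.

\emph{Step 4: surjectivity.} For finite $J$ and almost every $x\in X^J$,
\begin{equation}\label{injects}
H_m(L)\to H_m(\Phi(x))\quad\text{is injective.}
\end{equation}
If the vanishing holds for $i=m$, this follows from \eqref{rel} with $j=m+1$. If (Z) holds, all the $x_I$ are $Y$-regular for almost every $x$. Then $i\mapsto x_i$, $(y,r)\mapsto y$ is a simplicial map $\Phi(x)\to N(Y)$ extending the map of Lemma \ref{thick}, and \eqref{injects} follows again.

Order $J$, and let $\zeta$ be an $m$-cycle of $\Phi(x)$ with all its vertices in $J$. Apply \eqref{homotopy} to each simplex of $\zeta$, written in increasing order. This gives a cycle $R\zeta$ of $L$ which is homologous to $\zeta$ in $\Phi(x)$.

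Let $\phi$ be an $m$-cocycle on $L$, and put $g=\Alt R^*\phi$. First take $x\in U^{m+2}(Y)$ and $\zeta=\partial[0,\dots,m+1]$. By \eqref{injects}, $R\zeta$ bounds in $L$, so $\delta R^*\phi(x)=\phi(R\zeta)=0$ almost everywhere. Thus $g$ is a bounded cocycle.

Next let $z$ be an $m$-cycle of $L$, let $J$ be a copy of its vertex set, and let $\zeta$ be the copy of $z$ on $J$. Choose the points $x_v$ independently, with densities $\varphi_v$. A witness of $v$ is within $\alpha$ of $x_v$, so $\zeta$ and $z$ are homologous in $\Phi(x)$ by contiguity. By \eqref{injects}, $\phi(R\zeta)=\phi(z)$ almost surely. Averaging over $x$ and over all orders of $J$ gives $Sg(z)=\phi(z)$. As $z$ was arbitrary, $[Sg]=[\phi]$.
\end{proof}

Assume condition (c) of Theorem \ref{criterion}, and apply the proposition with $Y=X$ and $\mathcal C=\mathcal W_1\cup\dots\cup\mathcal W_{m+2}$. We obtain (b) and the isomorphism $H^m_{L^2}(X)\cong H^m(N(X))$. A bounded operator between Hilbert spaces whose range has finite codimension has closed range, so (b) implies (a), as observed in \cite{BSSS}. Neither extra assumption on $X$ has been used.

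\section{Closed range}

We now finish the proof of Theorem \ref{criterion} by showing that (a) implies (c).

Extend forms by zero. Identify the alternating $L^2$-functions on $X^j$, with the inner product $\frac1{j!}\int fg$, with the Hilbert exterior power $\Lambda^jL^2(X)$; thus $u_1\wedge\dots\wedge u_j=\det(u_a(x_b))$. The adjoint of $u\wedge\cdot$ is
\[
\iota_uf(x)=\int u(t)f(t,x)\,d\mu(t).
\]
These operators anticommute, and $\|\iota_u\|\le\|u\|$. The coboundary on the full products is $1\wedge\cdot$. The operator $\partial=\iota_1$ preserves the forms supported on the sets $U^j$, and on them it is the adjoint of $\delta$. By (a) it has closed range there. Consequently every boundary $b$ is $\partial c$ for a form $c$ with
\begin{equation}\label{closed}
\|c\|\le C\|b\|,
\end{equation}
where $C$ depends only on the degree.

We prove by induction on $m\ge0$ that $\tilde H_m(N(W))=0$ for all essential witness sets $W$. Suppose that this holds in lower degrees, but fails in degree $m$ for some $W\in\mathcal W_k$. Choose a reduced $m$-cycle $z$ of $L(W)$ that does not bound. By Lemma \ref{regular}(ii), Proposition \ref{smooth} applies to $Y=W$ and $\mathcal C=\mathcal K(W)\cap\bigcup_{j\le k+m+2}\mathcal W_j$. It gives a bounded cocycle $g$ on $U^{m+1}(W)$ with $Sg(z)=1$.

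Replace each simplex $[v_0,\dots,v_m]$ of $z$ by $\varphi_{v_0}\wedge\dots\wedge\varphi_{v_m}$. The resulting form $\hat z$ satisfies
\[
\partial\hat z=0,\qquad\langle g,\hat z\rangle=1.
\]

Let $W^\epsilon$ be the closed $\epsilon$-neighborhood of $W$. Choose an $X$-regular $x\in U^k$ with $w(x)$ so close to $W$ that $w(x)\subset W^{\epsilon/2}$ and $z$ lies in $L(w(x))$. By regularity, each simplex of $z$ has a witness in $w^\circ(x)$. Choose $r>0$ so small that these finitely many points also witness each $(x_i,r)$, and that $w(x')\subset W^\epsilon$ for all $x'\in\prod_iB(x_i,r)$.

Since $X$ has no isolated points, $L^2(B(x_i,r))$ is infinite dimensional. So there are orthonormal functions $u_1,\dots,u_k$, with $u_i$ vanishing outside $B(x_i,r)$, which are orthogonal to $1$ and to all the $\varphi_v$ occurring in $\hat z$. Put
\[
b=u_1\wedge\dots\wedge u_k\wedge\hat z.
\]
Then $\|b\|=\|\hat z\|$ and $\partial b=0$. The form $\varphi_{(x_1,r)}\wedge b$ is supported on $U^{k+m+2}$ and has boundary $b$. Hence we may choose $c$ as in \eqref{closed}, with $C$ independent of $\epsilon$. The form $c'=(-1)^k\iota_{u_k}\cdots\iota_{u_1}c$ satisfies
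\[
\partial c'=\hat z,\qquad\|c'\|\le C\|\hat z\|,
\]
and by the choice of $r$ it is supported on $U^{m+2}(W^\epsilon)$.

The function $1\wedge g$ is bounded and vanishes almost everywhere on $U^{m+2}(W)$. Therefore
\[
1=\langle g,\partial c'\rangle=\langle1\wedge g,c'\rangle
\le C'\,\mu^{m+2}\bigl(U^{m+2}(W^\epsilon)\setminus U^{m+2}(W)\bigr)^{1/2},
\]
with $C'$ independent of $\epsilon$. The sets on the right decrease to the empty set as $\epsilon\to0$. This contradiction completes the induction and the proof of Theorem \ref{criterion}.\qed

\section{Riemannian manifolds}

Theorem \ref{main} will follow from a nerve theorem for Hodge theory.

\begin{proposition}\label{nerve}
Suppose that \textup{(Z)} holds and that every nonempty finite intersection of open $\alpha$-balls in $X$ is acyclic. Then Hodge theory holds at scale $\alpha$ and $\Theta$ is an isomorphism.
\end{proposition}

\begin{proof}
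By Section 3 and the nerve theorem it suffices to verify (c). Let $W$ be an essential witness set and $z$ a reduced cycle of $N(W)$. Choose a finite set $F$, containing the vertices of $z$, whose open $\alpha$-balls cover $X$. Moving the points of $F$ slightly preserves the covering property and, by contiguity, the class of $z$. By Lemma \ref{regular}(i) we may thus assume that $r_W(s)\ne\alpha$ for all nonempty $s\subset F$.

Choose an $X$-regular $x$ with $w(x)$ so close to $W$ that $r_{w(x)}(s)-\alpha$ and $r_W(s)-\alpha$ have the same sign for all these $s$. The subcomplex of $N(W)$ spanned by $F$ is then the nerve of the cover of $w^\circ(x)$ by the sets $w^\circ(x)\cap B(y,\alpha)$, $y\in F$. It is acyclic by the hypothesis and the nerve theorem. Hence $z$ bounds.
\end{proof}

Recall that a set is strongly convex if any two of its points are joined by a unique minimizing geodesic, and this geodesic lies in the set. Such a geodesic depends continuously on its endpoints, so a nonempty strongly convex set is contractible. The number $\rho(M)$ is the supremum of those $r$ for which all open balls of radius at most $r$ are strongly convex.

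\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\le\rho(M)$. An open $\alpha$-ball is an increasing union of strongly convex balls, so it is strongly convex. The same then holds for intersections of such balls, and Proposition \ref{nerve} applies.

Next let $\alpha<\rho(M)$ and let $\mu$ be any measure of full support. Closed $\alpha$-balls, and hence witness sets, are strongly convex. A limit $W$ of witness sets lies in a closed $\alpha$-ball. So the minimizing geodesic between two points of $W$ is unique, and it is a limit of minimizing geodesics in the approximating sets. Thus $W$ is strongly convex, as are its intersections with open $\alpha$-balls. By the nerve theorem $N(W)$ is acyclic. So (c) holds, and Section 3 and the nerve theorem for $M$ give the conclusion.

Finally let $\dim M=2$ and $2\alpha\le\inj(M)$. We verify the hypothesis of Proposition \ref{nerve}. Balls of radius $\alpha$ with a common point $p$ are discs in $B(p,2\alpha)\cong\R^2$. Open subsets of the plane have no homology in degrees $\ge2$. By Mayer--Vietoris, every finite intersection of these discs has $H_1=0$. It remains to prove connectedness.

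For $x\ne y$, each component of $B(x,\alpha)\cap B(y,\alpha)$ contains a local minimum of $\max\{d(x,\cdot),d(y,\cdot)\}$. At such a point the two distances are equal and their gradients are opposite. The point is therefore the midpoint of a geodesic from $x$ to $y$ of length less than $\inj(M)$. There is only one such geodesic, so the intersection is connected.

For $k\ge3$ balls with a common point we use induction, as in the planar topological Helly theorem. Put $P=B_3\cap\dots\cap B_k$. The sets $P$, $B_1\cap P$, $B_2\cap P$ and $B_1\cup B_2$ are acyclic, so
\[
\tilde H_0(B_1\cap B_2\cap P)\cong H_1((B_1\cup B_2)\cap P)\cong H_2(B_1\cup B_2\cup P)=0.\qedhere
\]
\end{proof}

\begin{remark}\label{gain}
Dibble \cite{Dibble} showed that $\rho(M)$ is the minimum of the focal radius and $\frac12\inj(M)$, and that $\rho(M)/\inj(M)$ can be arbitrarily small in each dimension $\ge2$.

The product $\rho(M)\sqrt k$ can be arbitrarily large. Multiply the metric of a flat $2$-torus by $1+\epsilon^{3/2}\psi(x/\epsilon)$, where $\psi$ is a bump function. The maximal curvature has order $\epsilon^{-1/2}$, while the integral of its absolute value along geodesics of bounded length is $O(\epsilon^{1/2})$. So the range in \cite{BSSS} shrinks to zero, while the focal and injectivity radii stay bounded below.
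\end{remark}

\section{The round sphere}

In this section we prove Theorem \ref{sphere} by finding finite essential witness sets. Let $0<c<1$. Call a finite set $A\subset S^n$ \emph{$c$-dense} if for every $p\in S^n$ there is $a\in A$ with $\langle p,a\rangle\ge c$. A \emph{$c$-pair} consists of two $c$-dense sets $A,V$ with $\langle a,v\rangle\le c$ for all $a\in A$ and $v\in V$.

\begin{proposition}\label{pairs}
Let $n\ge2$ and $0<c_0<1$. For all $c$ near $c_0$ there are $c$-pairs in $S^n$, of cardinality bounded independently of $c$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sphere}]
Theorem \ref{main} covers $\alpha\le\pi/2$. For $\alpha\ge\pi$ the sets $U^k$ are the full products, and Hodge theory holds by \cite[Section 2]{BSSS}.

Let $\pi/2<\alpha<\pi$ and $c=-\cos\alpha$, so that $d(p,-a)\le\alpha$ means $\langle p,a\rangle\le c$. Take $c_j$-pairs $(A_j,V_j)$ of bounded cardinality, where $\eta_j=c-c_j$ is positive and tends to $0$. Write $A_j=\{a_{1j},\dots,a_{kj}\}$. After passing to a subsequence, $a_{ij}\to a_i$ and $V_j\to V$, and $(\{a_i\},V)$ is a $c$-pair.

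By $c$-density, the polyhedron $\{p\in\R^{n+1}:\langle p,a_i\rangle\le c\text{ for all }i\}$ lies in the closed unit ball. Its intersection $E$ with $S^n$ therefore consists of vertices and is finite. Also $V\subset E$.

Let $W$ be a minimal $c$-dense subset of $V$. The complex $N(W)$ is the union of the full simplices on the vertex sets $B(p,\alpha)$, $p\in W$. A family of these balls has a common point exactly when its set of centers is not $c$-dense. So $N(W)$ has the homology of the boundary of the simplex on $W$, and it is not acyclic. By Theorem \ref{criterion}, it suffices to show that $W$ is essential.

Choose $\lambda>0$ with
\[
\lambda(1-c^2)>1,\qquad\lambda(\langle z,v\rangle-c^2)<1\quad(z\in E\setminus W,\ v\in W).
\]
For each $z\in E\setminus W$ and each $i$ with $\langle a_i,z\rangle=c$, let $a^z_{ij}$ be the unit vector in the direction of $a_{ij}+\lambda\eta_jz$. Uniformly in $p\in S^n$,
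\begin{equation}\label{tilt}
\langle a^z_{ij},p\rangle=\langle a_{ij},p\rangle+\lambda\eta_j\bigl(\langle z,p\rangle-c\langle a_i,p\rangle+o(1)\bigr).
\end{equation}
Let $x^j$ be the tuple of all the points $-a_{ij}$ and $-a^z_{ij}$. Its length does not depend on $j$.

Let $v\in W$, and choose $v_j\in V_j$ tending to $v$. Then $\langle a_{ij},v_j\rangle\le c_j<c$. For large $j$ we also have $\langle a^z_{ij},v_j\rangle<c$: this is clear if $\langle a_i,v\rangle<c$, and otherwise it follows from \eqref{tilt}. So $v_j\in w^\circ(x^j)$.

Conversely, let $p_j\in w(x^j)$ tend to $z$ along a subsequence. Then $z\in E$. Along a further subsequence, $\langle a_{ij},p_j\rangle\ge c_j$ for a fixed $i$, and so $\langle a_i,z\rangle=c$. If $z\notin W$, then \eqref{tilt} gives $\langle a^z_{ij},p_j\rangle>c$ for large $j$, a contradiction.

Thus, given $\epsilon>0$ and $j$ large, $w(x^j)$ lies in the open $\epsilon$-neighborhood of $W$, and $w^\circ(x^j)$ meets $B(v,\epsilon)$ for each $v\in W$. Both conditions are open in the tuple. Hence $W$ is essential.
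\end{proof}

To construct pairs in $S^2$ we tile the sphere by rhombi of side $\arccos c$. Such nets are governed by Hirota's discrete sine-Gordon equation \cite{Hirota}, as shown by Bobenko and Pinkall \cite{BP}. We solve it by a discrete form of Lamb's separation of variables \cite{Lamb}. The step to higher dimensions adapts a layer construction of Lov\'asz \cite{Lovasz}; see also \cite{MW}.

\begin{proof}[Proof of Proposition \ref{pairs}]
\emph{Step 1: two sequences.} Let $m\ge4$ be the least integer with $c_0<\cos(\pi/m)$. Put $\gamma=\pi/m$, and write $c_0=\cos\gamma/\cosh u_0$ with $u_0>0$. If $m\ge5$, then
\[
c_0\ge\cos\tfrac{\pi}{m-1}>\cos^2\gamma;
\]
the last inequality follows by squaring $\sin\gamma\ge\frac45\sin\frac\pi{m-1}$. Thus $\sinh u_0<\tan\gamma$ if $m\ge5$. Let $u>0$ range over a compact interval around $u_0$, on which this inequality persists if $m\ge5$.

For a large integer $q$, let $k$ be the elliptic modulus with quarter period $K(k)=qu$. With Jacobi functions of modulus $k$, put
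\[
g_t=\frac{\sn u}{\cn u}\dn(tu),\qquad e=\frac{\dn u}{\cn^2u},\qquad\epsilon=(1-k^2)\frac{\sn^4u}{\cn^4u}.
\]
The sequence $g_t$ is positive, even, $2q$-periodic, and decreasing for $0\le t\le q$. As $q\to\infty$ we have $k\to1$. Hence $\epsilon\to0$, $e\to\cosh u$, $g_0\to\sinh u$ and $g_1\to\tanh u$, uniformly in $u$.

Choose a second modulus $k_1$ such that $k_1^2\sn^4(\nu,k_1)=\epsilon$, where $\nu=2K(k_1)/m$. The left side is analytic in $k_1^2$, with derivative $\sin^4\gamma$ at $0$. So there is a solution depending continuously on $\epsilon$ and tending to $0$ with it. With modulus $k_1$, put
\[
f_s=\frac{\sn(s\nu)}{\sn\nu},\qquad e_1=\cn\nu\,\dn\nu,\qquad c=e_1/e.
\]
Then $f_0=f_m=0$, $f_1=f_{m-1}=1$, and $f_s>0$ for $0<s<m$. As $q\to\infty$, we have $f_s\to\sin(s\gamma)/\sin\gamma$ and $c\to\cos\gamma/\cosh u$, uniformly in $u$. For any fixed large $q$, the values of $c$ therefore fill a neighborhood of $c_0$ as $u$ varies.

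The addition formulas \cite[Chapter 22]{WW} give
\begin{equation}\label{add}
\begin{aligned}
f_{s+1}+f_{s-1}&=\frac{2e_1f_s}{1-\epsilon f_s^2},&\qquad f_{s+1}f_{s-1}&=\frac{f_s^2-1}{1-\epsilon f_s^2},\\
g_{t+1}+g_{t-1}&=\frac{2eg_t}{1+g_t^2},&g_{t+1}g_{t-1}&=\frac{g_t^2+\epsilon}{1+g_t^2}.
\end{aligned}
\end{equation}
We also need Jacobi's identity for the amplitude of modulus $k$,
\begin{equation}\label{am}
2\arctan g_t=\am((t+1)u)-\am((t-1)u).
\end{equation}
To check it, differentiate $\am(y+u)-\am(y-u)=2\arctan(\dn y\,\sn u/\cn u)$ in $u$, keeping $y$ and $k$ fixed.

For large $q$ we have
\[
D_{s,t}:=1-(f_s^2-1)g_t^2-\epsilon f_s^2>0\qquad(0<s<m,\ s+t\text{ odd}).
\]
Indeed, if $m\ge5$ then $(f_s^2-1)g_t^2\le\cot^2\gamma\,\sinh^2u+o(1)$. If $m=4$, this term vanishes unless $s=2$. In that case $t$ is odd, and the term is at most $\tanh^2u+o(1)$. Fix such a $q$.

\emph{Step 2: the tiling.} Take vertices $(s,t)$ with $0\le s\le m$, $t\in\mathbb Z/2q$ and $s+t$ even. For $0<s<m$ and $s+t$ odd, take a quadrilateral with corners $(s\pm1,t)$ and $(s,t\pm1)$. Identify the vertices with $s=0$ to one pole and those with $s=m$ to another, and identify the resulting double edges. This is a cell decomposition of a $2$-sphere.

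At the vertices put $h_{s,t}=2\arctan(f_sg_t)$. Give the face $(s,t)$ the angles
\[
\omega=h_{s,t-1}+h_{s,t+1}\ \text{ at }(s\pm1,t),\qquad
\omega'=\pi-h_{s-1,t}-h_{s+1,t}\ \text{ at }(s,t\pm1).
\]
By \eqref{add},
\[
\tan\frac\omega2=\frac{2ef_sg_t}{D_{s,t}}>0,\qquad\cot\frac{\omega'}2=\frac{2e_1f_sg_t}{D_{s,t}}>0.
\]
So $\omega,\omega'\in(0,\pi)$ and $\cot(\omega/2)\cot(\omega'/2)=c$. This is the relation for a spherical right triangle with angles $\omega/2$, $\omega'/2$ and hypotenuse $\beta=\arccos c$. Four such triangles form a convex rhombus of side $\beta$ with the prescribed angles. Glue these rhombi.

At a vertex other than a pole, the angles of type $\omega$ add up to the sum of $h$ over the four positions $(s\pm1,t\pm1)$. The angles of type $\omega'$ add up to $2\pi$ minus that sum. This also holds next to a pole, because $h$ vanishes at the poles. At a pole the total angle is $4\sum\arctan g_t$, summed over the $t\in\mathbb Z/2q$ of one parity. By \eqref{am} it equals $2\am(2K(k))=2\pi$. The glued surface is thus a smooth sphere of curvature $1$, so it is isometric to $S^2$.

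Let $A$ and $V$ be the vertices with $s$ odd and $s$ even, respectively. Cut each rhombus along the diagonal joining its two vertices in $V$. Each resulting triangle lies within distance $\beta$ of its vertex $a\in A$. So $A$ is $c$-dense, and the other diagonals show that $V$ is $c$-dense.

Define a continuous function $\Psi$ on $\R^3$ by $\Psi(p)=\langle p,a\rangle$ on the cone over each of these triangles. Across a side of a rhombus $\Psi$ is linear. A diagonal lies on the perpendicular bisector of the two opposite vertices $a,a'$, so near it $\Psi=\max\{\langle\cdot,a\rangle,\langle\cdot,a'\rangle\}$. Thus $\Psi$ is convex on every line that misses the finitely many rays through the vertices, and by continuity it is convex. It follows that $\langle v,a\rangle\le\Psi(v)=c$ for all $a\in A$ and $v\in V$. This proves the proposition for $n=2$.

\emph{Step 3: from $S^{n-1}$ to $S^n$.} Now let $m$ be any integer with $m\arccos c_0>\pi$, and let $c$ be near $c_0$. For $c'\in[c,1]$ put
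\[
b(\theta,\phi)=\cos\theta\cos\phi+c'\sin\theta\sin\phi.
\]
Modulo $2\pi$, the set $I(\theta)=\{\phi:b(\theta,\phi)\ge c\}$ is a closed interval of length less than $\pi$ that contains $\theta$. Its endpoints depend continuously on $\theta$, $c$ and $c'$. Let $\theta_0=0$, and let $\theta_{s+1}$ be the upper endpoint of $I(\theta_s)$.

For $c'=1$ we have $\theta_m=m\arccos c>\pi$. For $c'=c$ we have $\theta_m<\pi/2$, because $b(\theta,\pi/2)<c$ for $0\le\theta<\pi/2$. So we can choose $c'\in(c,1)$ with $\theta_m=\pi$. For $c$ near $c_0$ this $c'$ stays in a compact subset of $(0,1)$. By induction and compactness there are $c'$-pairs $(A',V')$ in $S^{n-1}$ of bounded cardinality.

Since $c'>c$, the $\theta_s$ increase strictly. By the symmetry of $b$, we have $I(\theta_s)=[\theta_{s-1},\theta_{s+1}]$ for $0\le s\le m$, where $\theta_{-1}=-\theta_1$. For $0\le s\le m$ define
\begin{align*}
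A&=\{(\cos\theta_s,\ a'\sin\theta_s): s\text{ odd},\ a'\in A'\},\\
V&=\{(\cos\theta_s,\ v'\sin\theta_s): s\text{ even},\ v'\in V'\}.
\end{align*}
An inner product between $A$ and $V$ is at most $b(\theta_s,\theta_{s'})$ for some $s\ne s'$, hence at most $c$. Given $(\cos\phi,p'\sin\phi)\in S^n$ with $\phi\in[0,\pi]$, choose an odd $s$ with $\phi\in I(\theta_s)$ and $a'\in A'$ with $\langle p',a'\rangle\ge c'$. The corresponding inner product is at least $b(\theta_s,\phi)\ge c$. So $A$ is $c$-dense, and likewise $V$.
\end{proof}

\appendix
\section{An example below half the injectivity radius}

\begin{theorem}\label{injthm}
For every $n\ge9$ there are a metric on $M=S^3\times\mathbb T^{n-3}$ and a scale $\alpha<\frac12\inj(M)$ at which $\Theta$ is not surjective in degree $3$.
\end{theorem}

In the metric below, a short path adjusts its torus coordinate to its direction in $S^3$. This lets us shorten nine quarter circles while leaving all half circles almost unchanged.

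\begin{proof}
\emph{Step 1: the metric.} In $S^3\subset\mathbb C^2$ let $A=\{(\zeta,0):\zeta^3=1\}$ and $A'=\{(0,\zeta):\zeta^3=1\}$. On the unit tangent bundle put $\psi(x,v)=\operatorname{Re}(x_1^3)\operatorname{Re}(v_2^3)$, and let $\dot\psi$ be its derivative along the geodesic flow. The integral of $\dot\psi$ over any half great circle is $0$, since $\psi(-x,-v)=\psi(x,v)$. Its integral over each quarter circle from $A$ to $A'$ is $-1$.

The function $\dot\psi$ is the restriction of a quartic form in $v$. After trivializing $TS^3$ isometrically, write it as $\langle P_x(v\otimes v),v\otimes v\rangle$, with $P_x$ a smooth family of symmetric operators on $\operatorname{Sym}^2\R^3=\R^6\subset\R^{n-3}$. For a large constant $\Lambda$ put $T_x(v)=(\Lambda-P_x)^{1/2}(v\otimes v)$. Then $\dot\psi=\Lambda-|T|^2$ on unit vectors.

Let $\kappa\ge1$ and $f(y)=(1+\kappa^2|y|^2)^{1/2}$. Let $\chi$ be a cutoff equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. For small $\eta$ define on $S^3\times\R^{n-3}$
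\[
g_\eta=|dy|^2+f^2|dx|^2+\chi(y)\bigl(2\eta\kappa\langle y,T_x(dx)\rangle+\eta^2\Lambda|dx|^2\bigr).
\]
To obtain $M$, replace $f$ by $\chi(y/R)f+(1-\chi(y/R))\kappa R$ and identify opposite faces of the cube $[-5R,5R]^{n-3}$. As $R\to\infty$, the metric $g_0$ based at points with $|y|\ge R/2$ converges smoothly to Euclidean space. Fix $R>10$ so that its injectivity radius at these points exceeds $4$.

Below, $C$ denotes constants independent of $\kappa$ and $\eta$. We take $\eta>0$ small depending on $\kappa$, and put $\sigma=\eta/\sqrt\kappa$. If $x(t)$ is a unit speed great circle and $|y(t)|\le1$, then $(x(t),y(t))$ has squared speed
\begin{equation}\label{speed}
1+|\dot y|^2+|\kappa y+\eta b|^2+\eta^2\dot\psi,\qquad b=T_x(\dot x).
\end{equation}
For any $C^1$ function $b$ on $[0,l]$, $l\le\pi$, the choice $y=-\eta\kappa^{-1}\min\{1,\kappa t,\kappa(l-t)\}\,b$ vanishes at both ends and gives
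\begin{equation}\label{layer}
\int_0^l\bigl(|\dot y|^2+|\kappa y+\eta b|^2\bigr)dt\le C\sigma^2\|b\|_{C^1}^2.
\end{equation}
Identify $S^3$ with $S^3\times\{0\}$. Since $\sqrt{1+s}\le1+s/2$, we get
\begin{equation}\label{short}
d(a,a')\le\tfrac\pi2-\tfrac12\eta^2+C\sigma^2\qquad(a\in A,\ a'\in A').
\end{equation}

\emph{Step 2: the injectivity radius.} We claim that
\begin{equation}\label{inj}
\inj(M,g_\eta)\ge\pi-C\sigma^2.
\end{equation}
First let $\eta=0$, and let $p=(x,y_0)$ with $|y_0|<R/2$. A geodesic of length at most $\pi$ from $p$ has the form $(x\cos\phi+v\sin\phi,y)$, where $(\phi,y)$ is a geodesic of the metric $f^2d\phi^2+|dy|^2$ on $\R\times\R^{n-3}$. As $f$ is convex, this metric is complete and nonpositively curved \cite{BO}, so its exponential maps are diffeomorphisms. By rotational symmetry about $x$, the map $\exp_p$ is injective and nonsingular on those vectors of length at most $\pi$ for which $|\phi|$ stays below $\pi$. Moreover, $|\phi|$ can reach $\pi$ only if $y\equiv0$. So the only pairs of cut points at distance at most $\pi$ are the antipodal pairs in $S^3$, and the minimizing geodesics between them are the meridians.

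Being joined by a unique minimizing geodesic with nonconjugate ends is an open condition on the endpoints and the metric. Hence a pair of $g_\eta$-cut points at distance at most $\pi$ has the form
\[
p=(x,y_0),\qquad p'=(\exp_{-x}\xi,\ y_1),
\]
where $\tau=(\xi,y_0,y_1,\eta)\to0$ as $\eta\to0$, and its minimizing geodesics are close to meridians.

For $v$ in the equator $S^2=S^3\cap x^\perp$, let $F(v)$ be the minimum over small $y$ of $d(p,(v,y))+d((v,y),p')$. At $\tau=0$ this minimum is nondegenerate, because $g_0$ dominates the product metric. So $F$ is smooth in $(x,v,\tau)$ for small $\tau$. We have $d(p,p')=\min F$. If this minimum is unique and nondegenerate, then $p'$ is not a cut point of $p$.

Let $b_v$ be the function $b$ along the meridian through $v$. Define a nonnegative quadratic form
\[
Q(y_0,y_1,b)=\tfrac12\min_{y(0)=y_0,\ y(\pi)=y_1}\int_0^\pi\bigl(|\dot y|^2+|\kappa y+b|^2\bigr)dt.
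\]
Then, with an error constant depending on $\kappa$,
\begin{equation}\label{taylor}
F(v)=\pi-\langle v,\xi\rangle+Q(y_0,y_1,\eta b_v)+O(|\xi||\tau|+|\tau|^3).
\end{equation}
To see this, first let $\xi=0$. The minimizing broken geodesic is $O(|\tau|)$-close to the meridian in the piecewise $C^1$ sense. By \eqref{speed} and $\int\dot\psi=0$, its length is the length of its projection to $S^3$, plus half the integral in the definition of $Q(y_0,y_1,\eta b_v)$, plus $O(|\tau|^3)$. The projection has length at least $\pi$, which gives the lower bound. Paths lying over the meridian give the upper bound. The term in $\xi$ is the first variation of length. Since $F$ is smooth, \eqref{taylor} holds in $C^2(S^2)$.

The form $Q_0=Q(y_0,y_1,0)$ is positive definite and independent of $v$. Write $F=\pi+Q_0-\langle v,\xi\rangle+G(v)$. Apply \eqref{layer} to $b_v$ and to its first two derivatives in $v$, and use the Cauchy--Schwarz inequality for $Q$. As $\eta\to0$ this gives
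\[
\|G\|_{C^2}\le C(\sigma\sqrt{Q_0}+\sigma^2)+o(|\xi|+Q_0+\sigma^2).
\]
A $C^2$-small perturbation of a unit height function on $S^2$ has a unique and nondegenerate minimum. At a cut point we must therefore have $|\xi|\le C\|G\|_{C^2}$. Combining the two inequalities,
\[
d(p,p')\ge\pi+Q_0-|\xi|-\|G\|_{C^2}\ge\pi+\tfrac12Q_0-C\sigma\sqrt{Q_0}-C\sigma^2.
\]
Minimizing the right side over $Q_0\ge0$ proves \eqref{inj}.

\emph{Step 3: the class of $S^3$.} Choose $\kappa$ large, then $\eta$ small, and put $\alpha=\pi/2-\eta^2/4$. By \eqref{short} and \eqref{inj},
\[
d(a,a')<\alpha<\tfrac12\inj(M)\qquad(a\in A,\ a'\in A').
\]
On $S^3$ consider the six functions $\max\{\langle\cdot,z\rangle-\frac14,0\}$, for $z\in A\cup(-A')$. Their sum is positive, since one of the six inner products is always at least $1/(2\sqrt2)$. After normalization they form a partition of unity subordinate to the balls $B(z,\alpha)$. The resulting map $S^3\to N(M)$ is homotopic to the restriction of the map $M\to N(M)$ used to define $\Theta$.

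The three points of $-A'$ add up to zero, so at most two of their functions are positive at any point. Let $a',a'',a'''$ be the points of $A'$ in any order. The round distance from $a'$ to $-a''$ and to $-a'''$ is $\pi/3$. Hence $A\cup\{-a'',-a'''\}$ lies in $B(a',\alpha)$ and is a simplex of $N(M)$. The image of $S^3$ lies in the union of these three simplices, which is a cone.

Every class in the image of $\Theta$ therefore vanishes on $[S^3]$. But $[S^3]\ne0$ in $H_3(M)$, so $\Theta$ is not surjective.
\end{proof}

\section{Open problems and remarks}

\begin{itemize}
\item We do not know whether Theorem \ref{main} holds up to $\frac12\inj(M)$ in dimensions $3$ through $8$.
\item Theorem \ref{injthm} concerns the comparison map. Can closed range itself fail below $\frac12\inj(M)$?
\item Our proof of Theorem \ref{sphere} does not locate the first degree in which the range of $\delta$ fails to be closed. How does this degree depend on $\alpha$?
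\end{itemize}

\end{document}
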